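\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\diag}{diag}

\title[Non-very generic Manin--Schechtman arrangements]{The $K(\pi,1)$ problem for non-very generic Manin--Schechtman arrangements}
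\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We study when the Manin--Schechtman arrangement of an arbitrary generic arrangement of $n$ hyperplanes in $\Cb^k$ is $K(\pi,1)$, without assuming that it is very generic.
  For $k\le 3$ we prove that exactly two non-very generic arrangements give a $K(\pi,1)$.
  One gives the Coxeter arrangement $H_3$.
  The other comes from the Hesse configuration and gives a $K(\pi,1)$ arrangement that is neither real nor supersolvable.
  For larger $k$ we prove that no $K(\pi,1)$ occurs once $n-k\ge Ck^{5/2}(\log k)^{1/2}$.
\end{abstract}
\maketitle

\section{Introduction}
A complex hyperplane arrangement $\Ac$ is $K(\pi,1)$, or aspherical, if its complement $M(\Ac)$ has contractible universal cover.
This holds for complexified simplicial arrangements \cite{Del72}, supersolvable arrangements \cite{Ter86}, and complex reflection arrangements \cite{Bes15}.
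Non-positive curvature supplies further examples, both real \cite{Fal95,GH25} and complex \cite{PP16}.
Among the known obstructions are free abelian subgroups of large rank \cite{FR87}, the embedded spheres of Yoshinaga \cite{Yos24}, and the recent restriction test of M\"ucksch \cite{Muc26}.

Manin and Schechtman \cite{MS89} attached to a generic arrangement $\Ac^0$ of $n$ hyperplanes in $\Cb^k$ an arrangement $\Bc(n,k,\Ac^0)$ of rank $n-k$, whose complement parametrizes the parallel translates of $\Ac^0$ in general position.
It is $K(\pi,1)$ if $k=1$ or $n-k\le2$.
Its intersection lattice is constant for $\Ac^0$ in a dense Zariski open set, whose members are called \emph{very generic} \cite{BB97,Ath99}.
Saito and Yamagata \cite{SY26} proved that $\Bc(n,k,\Ac^0)$ is not $K(\pi,1)$ if $\Ac^0$ is very generic, $k\ge2$, $n-k\ge3$, and $(n,k)\ne(5,2)$; see \cite{FR87,FR00} for earlier results in rank three.

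Their theorem does not extend to all generic $\Ac^0$: the Coxeter arrangement $H_3$ is a Manin--Schechtman arrangement with $(n,k)=(6,3)$ \cite[Example~3.3]{SY26}.
This raises two questions.
Are there other exceptions?
Can exceptions occur for a fixed $k$ and arbitrarily large $n$, as the analogy with the braid arrangement would suggest?
The difficulty is that the intersection lattices of non-very generic arrangements have been classified only in the smallest cases \cite{SS22}, and that they need not have real realizations.

We answer both questions.
Let $\phi$ be the golden ratio, and consider the two sets of six points
\begin{align*}
  P_I & =\{(0:1:\pm\phi),\ (1:\pm\phi:0),\ (\pm\phi:0:1)\}, \\
  P_H & =\{(x:y:z)\mid x^3=y^3=z^3=1,\ xyz\ne1\}
\end{align*}
in $\Pb^2$.
A configuration is \emph{icosahedral} (resp.\ \emph{Hessian}) if it is projectively equivalent, as an unordered set, to $P_I$ (resp.\ $P_H$).
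We use the same words for six planes in $\Cb^3$ whose normal vectors form such a configuration.

\begin{thm*}[Theorem~\ref{thm:main}]
  There is an absolute constant $C$ such that the following holds for every generic arrangement $\Ac^0$ of $n$ hyperplanes in $\Cb^k$:
  \begin{itemize}
    \item if $k=2$ and $n\ge6$, then $\Bc(n,2,\Ac^0)$ is not $K(\pi,1)$;
    \item if $k=3$ and $n\ge6$, then $\Bc(n,3,\Ac^0)$ is $K(\pi,1)$ if and only if $n=6$ and $\Ac^0$ is icosahedral or Hessian;
    \item if $k\ge4$, and either $n-k>2+\frac{15}{2}\binom{k+2}{5}$ or $n-k\ge Ck^{5/2}(\log k)^{1/2}$, then $\Bc(n,k,\Ac^0)$ is not $K(\pi,1)$.
  \end{itemize}
\end{thm*}
\begin{cor*}[Corollary~\ref{cor:main}]
  For each $k\ge2$, the complements of the $K(\pi,1)$ arrangements $\Bc(n,k,\Ac^0)$ fall into finitely many homeomorphism types.
  In the non-aspherical cases of the theorem with $k\ge3$, the group $\pi_p(M(\Bc(n,k,\Ac^0)))$ has infinite rank for every $p\ge2$.
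  The same is true whenever $\Ac^0$ is very generic, $k\ge3$, and $n-k\ge3$.
\end{cor*}
The last assertion strengthens \cite[Corollary~4.2]{SY26}, which gives non-vanishing for $2\le p\le n-k-1$.

The Hessian arrangement has no real realization, so it has neither chambers nor a Salvetti complex.
To prove that it is aspherical, we pass to a product of two punctured elliptic curves and project to the product of their spines.
This square complex takes the place of the real plane, and a non-positive curvature argument in the manner of Falk \cite{Fal95} and Charney--Davis \cite{CD95} can be carried out over it.
The negative statements use the $\Zb^3$-test of Falk and Randell \cite{FR87}.
We show that it applies as soon as one point of the Gale dual configuration is free to move along a connecting line, and then find a localization with such a point.

The classification is not complete.
For $k\ge4$ the values of $n$ below the stated bounds remain open, including rank three.
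The pair $(n,k)=(5,2)$, for which every generic arrangement is very generic, is not treated here.

Section~\ref{sec:degeneration} develops the obstruction for line arrangements.
Section~\ref{sec:MS} collects what we need about Manin--Schechtman arrangements.
In Section~\ref{sec:main} the main theorem is reduced to three lemmas.
The first, on the Hessian arrangement, is proved in Section~\ref{sec:hessian}, and the other two are proved in Section~\ref{sec:existence}.

\subsection*{Notation}
Our general reference on arrangements is \cite{OT92}.
We put $[n]=\{1,\dots,n\}$, and $\Pb^2$ denotes the complex projective plane.
The line through two distinct points $a,b\in\Pb^2$ is written $ab$.
A \emph{configuration} is a finite subset of $\Pb^2$ with no three points collinear.
We fix $\zeta=e^{\pi i/3}$ and $\omega=\zeta^2$.

\section{Degenerations and Brianchon points}\label{sec:degeneration}
We call a line arrangement in $\Pb^2$ \emph{obstructed} if the fundamental group of its complement contains $\Zb^3$.
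By Randell's isotopy theorem \cite{Ran89}, the homeomorphism type of the complement is constant along a smooth path of arrangements with constant labelled intersection lattice.
In particular, so is the property of being obstructed.

\begin{lem}\label{lem:wedge}
  If $U$ is the complement of an obstructed line arrangement, then $\pi_p(U)$ has infinite rank for every $p\ge2$.
\end{lem}
\begin{proof}
  The space $U$ is homotopy equivalent to a finite $2$-complex.
  Since $\Zb^3$ has cohomological dimension three, the universal cover of this complex is not contractible, and hence carries a nonzero $2$-cycle.
  This cycle has finite support and $\pi_1(U)$ is infinite, so infinitely many of its translates have pairwise disjoint supports.
  Thus the universal cover is homotopy equivalent to a wedge of infinitely many $2$-spheres.
  Its rational homotopy groups form a free graded Lie algebra on infinitely many generators in $\pi_2$, which is infinite-dimensional in each degree.
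\end{proof}

The next lemma is a form of the simple triangle test \cite{FR87} that needs no real structure.

\begin{lem}\label{lem:degenerate}
  Let $\ell_0(t),\dots,\ell_N(t)$ be lines depending continuously on $t\in[0,1]$, and let $2\le m<N$.
  Assume that
  \begin{itemize}
    \item $\ell_0(0),\dots,\ell_m(0)$ are distinct and pass through a point that lies on none of the lines $\ell_{m+1}(0),\dots,\ell_N(0)$;
    \item for $t>0$, the lines $\ell_1(t),\dots,\ell_m(t)$ have a common point, which does not lie on $\ell_0(t)$.
  \end{itemize}
  Then $\{\ell_0(t),\dots,\ell_N(t)\}$ is obstructed for all small $t>0$.
\end{lem}
\begin{proof}
  For small $t$, choose affine coordinates depending continuously on $t$, with $\ell_N(t)$ at infinity and the common point of $\ell_1(t),\dots,\ell_m(t)$ at the origin.
  Then $\ell_i(t)=\{\lambda_i^t=0\}$ for $1\le i\le m$ and $\ell_0(t)=\{\lambda_0^t=\varepsilon_t\}$.
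  Here the linear forms $\lambda_i^t$ are continuous in $t$, and $0\neq\varepsilon_t\to0$ as $t\to0^+$.
  Put
  \[
    V=\{z\in\Cb^2\mid \lambda_0^0(z)\ne1,\ \lambda_1^0(z)\cdots\lambda_m^0(z)\ne0\}.
  \]
  If two affine plane curves of degrees $d_1,d_2$ meet in $d_1d_2$ distinct points, then the fundamental group of the complement of their union is the product of the groups of the two complements \cite{OS78}.
  Hence $\pi_1(V)\cong\Zb\times\pi_1(\{\lambda_1^0\cdots\lambda_m^0\ne0\})$.
  In the second factor, the loop given by scalar multiplication is central.
  This loop, a meridian of $\{\lambda_1^0=0\}$, and a generator of the first factor therefore commute.
  Since $m\ge2$, their vectors of winding numbers with respect to $\lambda_0^0-1,\lambda_1^0,\dots,\lambda_m^0$ are linearly independent.

  Let $g\colon V'\to V$ be a homotopy equivalence from a finite complex.
  By compactness, for small $t>0$ the map $\varepsilon_tg$ misses all the lines $\ell_i(t)$.
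  Moreover, its winding numbers with respect to $\lambda_0^t-\varepsilon_t,\lambda_1^t,\dots,\lambda_m^t$ are the winding numbers of $g$ considered above.
  The images of our three elements thus generate a copy of $\Zb^3$.
\end{proof}

\begin{defi}
  For a configuration $P$, let $\Lc(P)$ be the arrangement of all lines $ab$ with $a,b\in P$, and let $U(P)$ be its complement.
  We say that $P$ is obstructed if $\Lc(P)$ is.
  A point outside $P$ is a \emph{crossing} of $P$ if it lies on at least two lines of $\Lc(P)$, and a \emph{Brianchon point} if it lies on at least three.
\end{defi}

The following lemma is proved by the product argument behind Segre's lemma of tangents \cite{Seg55}.

\begin{lem}\label{lem:segre}
  Let $R$ be a configuration with $\abs{R}\ge3$, let $\ell$ be a line disjoint from $R$, and let $S$ be the set of points in which the lines of $\Lc(R)$ meet $\ell$.
  Then $fy\notin\Lc(R)$ for some $f\in R$ and $y\in S$.
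\end{lem}
\begin{proof}
  Otherwise, projection from each $f\in R$ is a bijection $R\setminus\{f\}\to S$.
  Choose coordinates in which three points $f_1,f_2,f_3$ of $R$ are the coordinate points and $\ell=\{z_1+z_2+z_3=0\}$.
  Let $s_i\in S$ be the point of $\ell$ with $z_i=0$.
  Put $R'=R\setminus\{f_1,f_2,f_3\}$ and $S'=S\setminus\{s_1,s_2,s_3\}$.
  The points of $R'\cup S'$ have no zero coordinate.

  Let $\rho_1=z_2/z_3$, $\rho_2=z_3/z_1$, and $\rho_3=z_1/z_2$.
  Projection from $f_i$ preserves $\rho_i$ and maps $R'$ bijectively onto $S'\cup\{s_i\}$.
  Since $\rho_i(s_i)=-1$, we get $\prod_{R'}\rho_i=-\prod_{S'}\rho_i$.
  Multiplying these three equations and using $\rho_1\rho_2\rho_3=1$ gives $1=-1$.
\end{proof}

\begin{prop}\label{prop:pinned}
  Let $P$ be a configuration with $\abs{P}\ge6$ that is not obstructed.
  Then every $p\in P$ lies on at least two lines of $\Lc(P)$ that contain Brianchon points.
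\end{prop}
\begin{proof}
  Suppose not, and put $Q=P\setminus\{p\}$.
  Then there is $e\in Q$ such that no line $pf$ with $f\in Q\setminus\{e\}$ contains a Brianchon point.
  Put $\ell=pe$.
  Let $\ell^\circ$ be the set of $x\in\ell$ such that $Q\cup\{x\}$ is a configuration of $\abs P$ points and no line $xf$ with $f\in Q\setminus\{e\}$ contains a crossing of $Q$.
  Since $\ell\cap Q=\{e\}$, the set $\ell^\circ$ is cofinite in $\ell$, and hence connected.
  It contains $p$.

  As $x$ moves in $\ell^\circ$, the line $\ell$ and the lines of $\Lc(Q)$ stay fixed.
  Each moving line $xf$ contains only double points apart from $x$ and $f$.
  So the intersection lattice of $\Lc(Q\cup\{x\})$ is constant, and it suffices to find one $x\in\ell^\circ$ for which $Q\cup\{x\}$ is obstructed.

  Choose $b\in Q\setminus\{e\}$ and apply Lemma~\ref{lem:segre} to $R=Q\setminus\{e,b\}$ and the line $eb$.
  We obtain a point $f\in R$ and a crossing $y\in eb$ of $Q$ such that $fy$ contains no other point of $R$.
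  The line $fy$ meets $eb$ only in $y$, so $fy\cap Q=\{f\}$.
  Also $y\notin\ell$, since $eb\cap\ell=\{e\}$.

  Let $x\in\ell^\circ$ tend to the point $x_0$ where $fy$ meets $\ell$.
  The line $xf$ misses $y$ and tends to $fy\notin\Lc(Q)$.
  For $g\in Q\setminus\{e,f\}$, the line $xg$ tends to $x_0g$, which misses $y$ because $g\notin x_0y=fy$.
  Thus Lemma~\ref{lem:degenerate} applies at $y$, with $\ell_0=xf$ and with $\ell_1,\dots,\ell_m$ the lines of $\Lc(Q)$ through $y$.
\end{proof}

\section{Manin--Schechtman arrangements and Gale duality}\label{sec:MS}
\subsection{Definition and examples}
Let $\Ac^0=\{H_1,\dots,H_n\}$ be a generic arrangement in $\Cb^k$ with $n>k$.
Thus $H_i=\ker\alpha_i$, and any $k$ of the linear forms $\alpha_i$ are independent.
For $T\subset[n]$ with $\abs{T}>k$, let $D_T$ be the space of $t\in\Cb^n$ for which the hyperplanes $\alpha_i^{-1}(t_i)$, $i\in T$, have a common point.
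The \emph{Manin--Schechtman arrangement} is
\[
  \Bc(n,k,\Ac^0)=\{D_I\mid I\subset[n],\ \abs{I}=k+1\}.
\]
Its center is $D_{[n]}=\{(\alpha_i(x))_{i}\mid x\in\Cb^k\}$.
The images $\beta_1,\dots,\beta_n$ of the standard basis vectors in $\Cb^n/D_{[n]}$ form the \emph{Gale dual} of $\Ac^0$.
Any $n-k$ of them are independent, and $D_I/D_{[n]}$ is spanned by the $\beta_j$ with $j\notin I$ \cite{Fal94}.
In particular, if $n-k=3$, then the $\beta_i$ define a configuration $P$, and
\begin{equation}\label{eq:product}
  M(\Bc(k+3,k,\Ac^0))\cong U(P)\times\Cb^\times\times\Cb^k.
\end{equation}

A \emph{syntheme} on six points is a partition into three pairs.
It is \emph{concurrent} if the three corresponding lines have a common point.
For a configuration of six points, the concurrent synthemes correspond bijectively to the Brianchon points.

\begin{ex}\label{ex:ico}
  The points of $P_I$ are the six axes through the vertices of an icosahedron.
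  The arrangement $\Lc(P_I)$ is the projectivized Coxeter arrangement $H_3$, so $U(P_I)$ is aspherical \cite{Del72}.
  The Brianchon points are the ten three-fold axes, and each of the fifteen lines contains two of them.
\end{ex}

\begin{ex}\label{ex:hesse}
  Let $\Delta\subset\mathrm{PGL}_3(\Cb)$ be the group of order nine consisting of diagonal matrices whose entries are cube roots of unity.
  The determinant is well defined on $\Delta$, and its kernel is $\Delta_0=\langle\diag(1,\omega,\omega^2)\rangle$.
  The set $P_H$ consists of two $\Delta_0$-orbits, which we regard as triangles.
  Their sides are the six lines
  \begin{equation}\label{eq:sides}
    g\cdot\{x+y+z=0\},\qquad g\in\Delta\setminus\Delta_0.
  \end{equation}
  Each of these contains exactly two points of $P_H$, so $P_H$ is a configuration.
  The nine lines joining vertices of different triangles form the dual Hesse arrangement
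  \begin{equation}\label{eq:ceva}
    (x^3-y^3)(y^3-z^3)(z^3-x^3)=0.
  \end{equation}
  They meet in threes at the three coordinate points and at the three points of $\Delta_0\cdot(1:1:1)$.
  Hence all six synthemes that match one triangle with the other are concurrent.
\end{ex}

\begin{rem}
  The arrangement \eqref{eq:ceva} has no double point, so by the Sylvester--Gallai theorem $\Lc(P_H)$ has no real realization.
  The arrangement $\Lc(P_H)$ has six quintuple, six triple, and $27$ double points, and $U(P_H)$ has Poincar\'e polynomial $(1+7t)^2$.
  It is not supersolvable, since a modular point would have multiplicity eight.
\end{rem}

\subsection{Localization}
For $T\subset[n]$, write $\Ac^0_T=\{H_i\mid i\in T\}$.
If $\abs T=k+3$, let $P_T$ be the configuration defined by the Gale dual of $\Ac^0_T$.
The next statement is a case of Oka's lemma (see \cite[Lemma~5.1]{Muc26}).

\begin{prop}\label{prop:retract}
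  If $\abs T>k$, then $M(\Bc(\abs T,k,\Ac^0_T))$ is a homotopy retract of $M(\Bc(n,k,\Ac^0))$.
  In particular, if some $P_T$ is obstructed, then $\pi_p(M(\Bc(n,k,\Ac^0)))$ has infinite rank for every $p\ge2$.
\end{prop}
\begin{proof}
  The equation of $D_I$ involves exactly the coordinates in $I$, so $D_T\subset D_I$ if and only if $I\subset T$.
  The localization at $D_T$ therefore has complement $M'=M(\Bc(\abs T,k,\Ac^0_T))\times\Cb^{n-\abs T}$.
  Let $M=M(\Bc(n,k,\Ac^0))$, and let $B$ be a small ball around a general point of $D_T$.
  The composite $M\cap B\subset M\subset M'$ is a homotopy equivalence.
  The second assertion follows from \eqref{eq:product} and Lemma~\ref{lem:wedge}.
\end{proof}

The Brianchon points of $P_T$ can be read off from $\Ac^0$; compare \cite{Fal94,SS22}.
For $K\subset[n]$ with $\abs K=k-3$, put $W_K=\bigcap_{i\in K}H_i\cong\Cb^3$.
The restrictions $\alpha_i|_{W_K}$ with $i\notin K$ define a configuration $Q_K$ of $n-k+3$ points in $\Pb(W_K^*)$.

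\begin{prop}\label{prop:gale}
  Let $T=K\sqcup\{a,b,c,d,e,f\}$ with $\abs K=k-3$.
  The syntheme $ab|cd|ef$ is concurrent in $P_T$ if and only if it is concurrent in $Q_K$.
\end{prop}
\begin{proof}
  Let $(\beta_i)_{i\in T}$ be the Gale dual of $\Ac^0_T$.
  Concurrency in $P_T$ means that
  \[
    s_a\beta_a+s_b\beta_b=s_c\beta_c+s_d\beta_d=s_e\beta_e+s_f\beta_f\ne0
  \]
  for some scalars $s_i$.
  Taking differences, this is equivalent to the existence of three nonzero linear relations among the $\beta_i$, with sum zero, whose coefficients vanish on $K\cup\{a,b\}$, $K\cup\{c,d\}$, and $K\cup\{e,f\}$, respectively.
  The relations among the $\beta_i$ are the vectors $(\alpha_i(x))_{i\in T}$ with $x\in\Cb^k$.
  So the condition says that the lines $ab$, $cd$, $ef$ of $\Lc(Q_K)$ have equations $x_1,x_2,x_3\in W_K$ with $x_1+x_2+x_3=0$.
  As these lines are distinct, this means that they are concurrent.
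\end{proof}

\section{Main result}\label{sec:main}
\begin{thm}\label{thm:main}
  There is an absolute constant $C$ such that the following holds for every generic arrangement $\Ac^0$ of $n$ hyperplanes in $\Cb^k$:
  \begin{itemize}
    \item if $k=2$ and $n\ge6$, then $\Bc(n,2,\Ac^0)$ is not $K(\pi,1)$;
    \item if $k=3$ and $n\ge6$, then $\Bc(n,3,\Ac^0)$ is $K(\pi,1)$ if and only if $n=6$ and $\Ac^0$ is icosahedral or Hessian;
    \item if $k\ge4$, and either $n-k>2+\frac{15}{2}\binom{k+2}{5}$ or $n-k\ge Ck^{5/2}(\log k)^{1/2}$, then $\Bc(n,k,\Ac^0)$ is not $K(\pi,1)$.
  \end{itemize}
\end{thm}
\begin{cor}\label{cor:main}
  For each $k\ge2$, the complements of the $K(\pi,1)$ arrangements $\Bc(n,k,\Ac^0)$ fall into finitely many homeomorphism types.
  In the non-aspherical cases of the theorem with $k\ge3$, the group $\pi_p(M(\Bc(n,k,\Ac^0)))$ has infinite rank for every $p\ge2$.
  The same is true whenever $\Ac^0$ is very generic, $k\ge3$, and $n-k\ge3$.
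\end{cor}
Both statements rest on three lemmas.
\begin{lem}\label{lem:hessian}
  The space $U(P_H)$ is aspherical.
\end{lem}
\begin{lem}\label{lem:six}
  A configuration of six points is icosahedral if and only if it has ten concurrent synthemes.
  It is Hessian if and only if it splits into two triangles all six of whose matchings are concurrent.
  In every other case it is obstructed.
\end{lem}
\begin{lem}\label{lem:many}
  There is an absolute constant $C$ with the following property.
  If $k=3$ and $n\ge7$, or if $(n,k)$ is as in the last item of Theorem~\ref{thm:main}, then $P_T$ is obstructed for some $T\subset[n]$ with $\abs T=k+3$.
\end{lem}
We prove Lemma~\ref{lem:hessian} in Section~\ref{sec:hessian}, and Lemmas~\ref{lem:six} and~\ref{lem:many} in Section~\ref{sec:existence}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $k=2$.
  By Proposition~\ref{prop:retract} we may assume that $n=6$.
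  If $\Ac^0$ is very generic, then $\pi_3(M(\Bc(6,2,\Ac^0)))\ne0$ by \cite[Corollary~4.2]{SY26}.
  Otherwise, some translate of $\Ac^0$ consists of the six sides of a complete quadrangle (\cite{Cra85}; see \cite[Sections~3 and~4]{SS22}).
  Its four triple points give four hyperplanes $D_I$, and these are all the hyperplanes that contain this translate.
  Any three of them are independent, because each of the three sets $I$ has an element outside the other two.
  All four have rank three, because the translate does not lie in the center $D_{[6]}$.
  So $\Bc(6,2,\Ac^0)$ has a localization that is a cone over four lines in general position.
  The complement of these lines has fundamental group $\Zb^3$, and the retraction in the proof of Proposition~\ref{prop:retract} shows that $\pi_2(M(\Bc(6,2,\Ac^0)))\neq0$.

  Let $(n,k)=(6,3)$.
  By Proposition~\ref{prop:gale} with $K=\emptyset$, the normal vectors of $\Ac^0$ and the Gale dual $P_{[6]}$ have the same concurrent synthemes.
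  By Lemma~\ref{lem:six}, $P_{[6]}$ is therefore icosahedral (resp.\ Hessian) exactly when $\Ac^0$ is.
  The assertion now follows from \eqref{eq:product}, Example~\ref{ex:ico}, and Lemmas~\ref{lem:hessian} and~\ref{lem:six}.

  All remaining cases follow from Lemma~\ref{lem:many} and Proposition~\ref{prop:retract}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
  For fixed $k$, the theorem leaves finitely many $n$.
  For each of them, the space of generic arrangements is a finite union of connected smooth strata on which the intersection lattice is constant.
  Randell's theorem gives the first assertion.

  In the non-aspherical cases with $k\ge3$ we found an obstructed $P_T$.
  If $\Ac^0$ is very generic, then no $P_T$ has a Brianchon point \cite{Ath99}, so each $P_T$ is obstructed by Proposition~\ref{prop:pinned}.
  In both cases Proposition~\ref{prop:retract} applies.
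\end{proof}

\section{Asphericity of the Hessian arrangement}\label{sec:hessian}
Let $\Lambda=\Zb[\omega]$, $E=\Cb/\Lambda$, and $E^\circ=E\setminus\{0\}$.
The group $\mu_6=\langle\zeta\rangle$ acts on $E^\circ$.
Put
\[
  \Gamma_j=\{(x,\zeta^jx)\mid x\in E^\circ\},\qquad
  Z=(E^\circ\times E^\circ)\setminus(\Gamma_0\cup\Gamma_1\cup\Gamma_2\cup\Gamma_3).
\]

\subsection{An elliptic model}
The connection between the dual Hesse arrangement and $E\times E$ is classical; compare \cite{Hir84}.
We need to follow the six additional lines \eqref{eq:sides} through it.

\begin{prop}\label{prop:cover}
  The spaces $U(P_H)$ and $Z$ have a common finite covering space.
\end{prop}
\begin{proof}
  Let $F$ be the cubic $a^3+b^3+c^3=0$ with origin $O=(1:-1:0)$, and identify $F$ with $E$.
  Put $\theta=1+2\omega$, so that $\theta^2=-3$.
  The nine points of $F$ with $abc=0$ are the flexes, and form $\ker\theta^2$.
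  Let $F^\circ$ be their complement.

  The group $\Delta$ of Example~\ref{ex:hesse} acts on $F$.
  The element $\diag(1,1,\omega)$ fixes $O$, so it acts as multiplication by $\omega$ or $\omega^2$.
  Its fixed points on $F$ are therefore $\ker\theta$; they are the three points with $c=0$.
  The subgroup $\Delta_0$ acts freely, hence by translations, and the orbit of $O$ consists of these same three points.
  Consequently, $\Delta$ consists of the maps $u\mapsto\omega^ju+\kappa$ with $\kappa\in\ker\theta$, and $\Delta\setminus\Delta_0$ corresponds to $j=1,2$.

  Define
  \[
    \Phi\colon F^\circ\times F\to\Pb^2,\qquad \Phi\bigl((a:b:c),(a':b':c')\bigr)=(a'/a:b'/b:c'/c).
  \]
  Let $u=(a:b:c)$ and $\Phi(u,v)=(x:y:z)$.
  We have $v\in\Delta u$ if and only if $x^3=y^3=z^3$.
  Otherwise, the equations $a^3+b^3+c^3=0$ and $a^3x^3+b^3y^3+c^3z^3=0$ give
  \[
    (a^3:b^3:c^3)=(y^3-z^3:z^3-x^3:x^3-y^3).
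  \]
  Conversely, if the three entries on the right are nonzero, then each choice of cube roots gives a preimage of $(x:y:z)$.
  So $\Phi$ restricts to a nine-sheeted covering from $\{(u,v)\mid v\notin\Delta u\}$ onto the complement of \eqref{eq:ceva}.

  For fixed $u$, the point $\Phi(u,v)$ lies on $\{x+y+z=0\}$ if and only if $v$ lies on the line $a'/a+b'/b+c'/c=0$.
  This line contains $(a:\omega b:\omega^2c)$ and $(a:\omega^2b:\omega c)$, which are the points $u\pm\kappa$ with $0\ne\kappa\in\ker\theta$.
  Its third intersection with $F$ is therefore $-2u$.
  Since $\Phi(u,gv)=g\Phi(u,v)$ for $g\in\Delta$, removing the lines \eqref{eq:sides} amounts to removing the points with $v=g(-2u)$, $g\in\Delta\setminus\Delta_0$.
  Hence
  \[
    \Phi^{-1}(U(P_H))=\bigl\{(u,v)\bigm| \theta^2u\ne0,\ \theta(v-\lambda u)\ne0\text{ for }\lambda=1,-2\omega^2,\omega,\omega^2,-2\omega\bigr\}.
  \]
  For these five values of $\lambda$, the quotient $(\lambda-1)/\theta$ equals $0,1,\zeta,\zeta^2,\zeta^3$, respectively.
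  The displayed set is thus the preimage of $Z$ under the isogeny $(u,v)\mapsto(\theta^2u,\theta(v-u))$ of $E\times E$.
\end{proof}

\subsection{Projection to a square complex}
Regard $E$ as the Voronoi hexagon of $\Lambda$ centered at $0$, with opposite sides identified.
The image of its boundary is a graph $\Theta\subset E^\circ$ with two trivalent vertices and three edges.
We subdivide each edge at its midpoint.
Then $\Theta$ has six edges, each joining a trivalent vertex to a bivalent one, and $\mu_6$ permutes them freely.
Radial projection in the hexagon is a $\mu_6$-equivariant retraction $r\colon E^\circ\to\Theta$.

Let $X=\Theta\times\Theta$ with the product metric.
Cut each square along the diagonal that joins the corner with two trivalent coordinates to the corner with two bivalent coordinates.
This makes $X$ a simplicial complex of Euclidean right isosceles triangles.
The image $\gamma_j=(r\times r)(\Gamma_j)$ is the graph of $\zeta^j\colon\Theta\to\Theta$, and is a union of diagonals.
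For a simplex $\sigma$ of $X$ with open star $\st(\sigma)$, put
\[
  J(\sigma)=\{j\in\{0,1,2,3\}\mid\sigma\subset\gamma_j\},\qquad Z_\sigma=Z\cap(r\times r)^{-1}(\st(\sigma)).
\]
The set $J(\sigma)$ is empty if $\sigma$ is a triangle, and has at most one element if $\sigma$ is an edge.
Since $\zeta-1$ is a unit of $\Lambda$, multiplication by $\zeta$ has no fixed point in $E^\circ$.
Hence $J(\sigma)$ never contains two consecutive integers, and
\begin{equation}\label{eq:J}
  \abs{J(\sigma)}\le1\quad\text{or}\quad J(\sigma)\in\bigl\{\{0,2\},\{1,3\},\{0,3\}\bigr\}.
\end{equation}

\begin{prop}\label{prop:local}
  The space $Z_\sigma$ is homotopy equivalent to a torus of dimension $\abs{J(\sigma)}$.
  Meridians $m_j$ of the curves $\Gamma_j$, $j\in J(\sigma)$, form a basis of $G_\sigma=\pi_1(Z_\sigma)$.
\end{prop}
\begin{proof}
  Let $b=(b_1,b_2)$ be the barycenter of $\sigma$.
  For $0<t\le1$, let $h_t$ be the homothety of $\st(\sigma)$ with center $b$ and ratio $t$.
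  It is a product of homotheties of neighborhoods of $b_1$ and $b_2$ in $\Theta$.
  These lift through $r$: write a point of $E^\circ$ as $sw$, with $0<s\le1$ and $w$ on the boundary of the hexagon, and move $w$ along the boundary while keeping $s$ fixed.
  The lifts are injective, and $\zeta^j$ conjugates the lift with center $b_1$ to the lift with center $\zeta^jb_1$.
  If $\gamma_j$ meets $\st(\sigma)$, then $j\in J(\sigma)$ and $b_2=\zeta^jb_1$.
  Thus the lift of $h_t$ maps $Z_\sigma$ into itself.

  Let $V_i\subset\Theta$ be the open ball of a small radius $\delta$ around $b_i$, and put $\Omega_i=r^{-1}(V_i)$.
  Every $h_t$ maps $V_1\times V_2$ into itself, and $h_t(\st(\sigma))\subset V_1\times V_2$ for small $t$.
  Therefore the inclusion of
  \[
    Z'=\{(x,y)\in\Omega_1\times\Omega_2\mid y\ne\zeta^jx\text{ for }j\in J(\sigma)\}
  \]
  into $Z_\sigma$ is a homotopy equivalence.

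  Each $\Omega_i$ is an open disc, made of two or three sectors of the hexagon glued along $V_i$.
  Moreover, $\Omega_2=\zeta^j\Omega_1$ for $j\in J(\sigma)$.
  By the Riemann mapping theorem, there is a homeomorphism $\Omega_1\cong\Cb$ under which the stabilizer of $b_1$ in $\mu_6$ acts by rotations.
  So $Z'$ is homeomorphic to $\Cb^2$ minus $\abs{J(\sigma)}$ distinct complex lines through the origin.
  Since $\abs{J(\sigma)}\le2$, the result follows.
\end{proof}

\begin{prop}\label{prop:inject}
  The homomorphism $G_\sigma\to\pi_1(Z)$ is injective.
\end{prop}
\begin{proof}
  We show that $G_\sigma$ injects into $H_1(Z)$.
  The homology sequence of the pair $(E^\circ\times E^\circ,Z)$ and duality give an exact sequence
  \[
    H_2(E^\circ\times E^\circ)=\Lambda\otimes_\Zb\Lambda\longrightarrow\Zb^4\longrightarrow H_1(Z).
  \]
  The first map records the intersection numbers with $\Gamma_0,\dots,\Gamma_3$, and the second sends the standard basis to the meridians.
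  Up to a sign independent of $j$, the intersection number of $\xi\otimes\eta$ with $\Gamma_j$ is the intersection number of $\zeta^j\xi$ and $\eta$ in $E$.
  Hence every relation among the meridians has the form $\sum_{j=0}^3\psi(\zeta^j)m_j=0$ for an additive map $\psi\colon\Lambda\to\Zb$.

  Suppose that such a relation is supported on $J(\sigma)$.
  By \eqref{eq:J}, the elements $\zeta^j$ with $j\in\{0,1,2,3\}\setminus J(\sigma)$ span $\Lambda\otimes\Qb$.
  Since $\psi$ vanishes on them, $\psi=0$.
\end{proof}

\subsection{The link condition}
Let $\widetilde Z\to Z$ be the universal cover, and let $\widetilde Z_\sigma$ be the preimage of $Z_\sigma$.
By Propositions~\ref{prop:local} and~\ref{prop:inject}, each component of $\widetilde Z_\sigma$ is a universal cover of $Z_\sigma$ and is contractible.

Form a complex $Y$ with one copy of $\sigma$ for each component $W$ of $\widetilde Z_\sigma$.
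For a face $\tau$ of $\sigma$, the corresponding face of $(\sigma,W)$ is $(\tau,W')$, where $W'$ is the component of $\widetilde Z_\tau$ containing $W$.
We give the simplices of $Y$ the metrics they have in $X$.

\begin{prop}\label{prop:link}
  Every embedded cycle in the link of a vertex of $Y$ has length at least $2\pi$.
\end{prop}
\begin{proof}
  Let $\widetilde L$ be the link of a vertex of $Y$ lying over $v=(v_1,v_2)$, and let $L$ be the link of $v$ in $X$.
  As a metric graph, $L$ is the complete bipartite graph on the edges of $\Theta$ at $v_1$ and the edges of $\Theta$ at $v_2$, with edges of length $\pi/2$.
  So every embedded cycle in $L$ has length at least $2\pi$.

  For $j\in J(v)$, call the directions of $\gamma_j$ at $v$ the \emph{$j$-marked} vertices of $L$.
  They are the midpoints of the edges of a perfect matching of the bipartite graph, and the matchings for different $j$ have no common edge.
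  Thus distinct marked vertices are at distance at least $\pi/2$, and distinct vertices with the same mark are at distance at least $\pi$.

  The group $G_v$ acts on $\widetilde L$ with quotient $L$.
  The stabilizer of a vertex over a $j$-marked vertex is $\langle m_j\rangle$, and all other points have trivial stabilizer.
  Hence $\widetilde L\to L$ is locally injective except over the marked vertices.

  Suppose that $\widetilde L$ contains an embedded cycle of length less than $2\pi$.
  Its projection is a closed path in $L$ that can reverse direction only at marked vertices.
  The image $I$ of this path is too short to contain a cycle, so $I$ is a tree whose leaves are marked.
  The path traverses every edge of $I$ at least twice, so $I$ has total length less than $\pi$.
  Therefore $I$ contains at most one vertex with each mark.
  By \eqref{eq:J}, we must have $J(v)=\{j,j'\}$, and $I$ is a segment of length at least $\pi/2$ from a $j$-marked to a $j'$-marked vertex, with no marked vertex in its interior.

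  The preimage of $I$ consists of copies of $I$ indexed by $G_v=\langle m_j\rangle\times\langle m_{j'}\rangle$.
  They form the complete bipartite graph on $G_v/\langle m_j\rangle$ and $G_v/\langle m_{j'}\rangle$.
  A cycle in this graph uses at least four copies of $I$, and so has length at least $2\pi$.
  This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hessian}]
  The sets $\widetilde Z_v$, where $v$ runs over the vertices of $X$, form an open cover of $\widetilde Z$.
  Their non-empty intersections are the sets $\widetilde Z_\sigma$, each of which is a disjoint union of contractible spaces.
  By \cite[Propositions~4G.1 and~4G.2]{Hat02}, $\widetilde Z$ is homotopy equivalent to the realization of the diagram of discrete spaces $\pi_0(\widetilde Z_\sigma)$.
  This realization is $Y$.
  In particular, $Y$ is simply connected.

  A simply connected piecewise Euclidean $2$-complex with finitely many isometry types of cells is CAT(0) if its vertex links contain no embedded cycle of length less than $2\pi$ \cite[II.5.4 and II.5.6]{BH99}.
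  By Proposition~\ref{prop:link}, $Y$ is CAT(0), and hence contractible.
  Thus $Z$ is aspherical, and so is $U(P_H)$ by Proposition~\ref{prop:cover}.
\end{proof}

\section{Existence of obstructed localizations}\label{sec:existence}
\subsection{Proof of Lemma~\ref{lem:six}}
The possible intersection lattices for six points were determined by Saito and Settepanella \cite{SS22}.
We also need the connectedness and the closures of the strata, so we compute them directly.

\begin{proof}[Proof of Lemma~\ref{lem:six}]
  First suppose that any two concurrent synthemes of $P$ share a pair.
  Then some pair $\{p,e\}$ belongs to all of them.
  Indeed, if two of them are $12|34|56$ and $12|35|46$, then a third that avoids $12$ would contain one of $34,56$ and one of $35,46$, which is impossible.
  So there are at most three concurrent synthemes, and $pe$ is the only line of $\Lc(P)$ through $p$ that can contain a Brianchon point.
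  By Proposition~\ref{prop:pinned}, $P$ is obstructed.

  Now suppose that two concurrent synthemes have no common pair.
  Their union is a hexagon, whose alternate vertices form two triangles.
  Take the first triangle to be the coordinate points $e_1,e_2,e_3$, and write the points $q_1,q_2,q_3$ of the second as the rows of a matrix $(m_{ij})$.
  All entries are nonzero.
  We label the $q_i$ so that both synthemes match $e_i$ with $q_{\tau(i)}$ for even permutations $\tau$.

  Let $a_1,a_2,a_3$ be the even monomials and $b_1,b_2,b_3$ the odd monomials of $\det(m_{ij})$, taken without signs.
  By Ceva's theorem, the lines $e_iq_{\tau(i)}$ are concurrent if and only if
  \[
    m_{\tau(1)2}\,m_{\tau(2)3}\,m_{\tau(3)1}=m_{\tau(1)3}\,m_{\tau(2)1}\,m_{\tau(3)2}.
  \]
  The lines $e_1e_2$ and $q_1q_2$ meet at $m_{23}q_1-m_{13}q_2$, and this point lies on $e_3q_3$ if and only if
  \[
    m_{12}m_{23}m_{31}+m_{13}m_{21}m_{32}=m_{11}m_{23}m_{32}+m_{13}m_{22}m_{31}.
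  \]
  By symmetry, the fifteen synthemes correspond to the fifteen equations
  \[
    a_i=a_j,\qquad b_i=b_j,\qquad a_i+a_j=b_{i'}+b_{j'}\qquad(i<j,\ i'<j').
  \]

  Our assumption gives $a_1=a_2=a_3$.
  After rescaling rows and columns, the matrix has the form
  \[
    \begin{pmatrix}1&1&1\\ 1&u&uv\\ 1&uv&v\end{pmatrix}.
  \]
  Dividing all six monomials by $uv$, we get $a_i=1$ and $(b_1,b_2,b_3)=(uv,v^{-1},u^{-1})$.
  No three of the six points are collinear exactly when all minors of the matrix are nonzero.
  Thus these configurations are parametrized by the smooth irreducible surface
  \[
    \Tc=\{(b_1,b_2,b_3)\mid b_1b_2b_3=1,\ b_i\ne1,\ b_1+b_2+b_3\ne3\}.
  \]
  Further synthemes are concurrent exactly along six smooth irreducible curves in $\Tc$.
  Each curve $b_i=b_j$ contributes one syntheme, and each curve $b_i+b_j=2$ contributes three.

  Consider a point of $\Tc$ on two of these curves.
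  Two equations of the second kind imply one of the first kind, so up to order the point is $(t,t,t^{-2})$ with $t\ne1$.
  The second equation is either $t=t^{-2}$ or $t+t^{-2}=2$.
  This leaves two cases:
  \begin{itemize}
    \item[(H)] $t\in\{\omega,\omega^2\}$, and the concurrent synthemes are the six matchings of the two triangles;
    \item[(I)] $t^2=t+1$, and there are $3+1+6=10$ concurrent synthemes.
  \end{itemize}
  All other points of $\Tc$ have at most six concurrent synthemes.

  Two triangles with six concurrent matchings give a point of type (H).
  Exchanging two rows replaces $t$ by $t^{-1}$, so these points define a single configuration up to projective equivalence.
  By Example~\ref{ex:hesse}, it is $P_H$.

  Relabelling the two triangles realizes every permutation of the $b_i$.
  So the points of type (I) define at most two configurations, which are Galois conjugate.
  One of them is $P_I$ by Example~\ref{ex:ico}.
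  The substitution $\phi\mapsto-\phi^{-1}$ has the same effect on $P_I$ as exchanging two coordinates, so both are icosahedral.
  This proves the two characterizations.

  The rest of $\Tc$ is the union of seven connected strata with constant intersection lattice: the complement of the six curves, and each curve with its points of types (H) and (I) removed.
  Each of the six curves contains a point of type (I).
  Hence every stratum contains a path that tends to such a point.
  Some syntheme is concurrent in the limit but not along the path, and its three limiting lines are the only lines through their common point.
  By Lemma~\ref{lem:degenerate} with $m=2$ and Randell's theorem, every configuration in the stratum is obstructed.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:many}}
We use the complex Szemer\'edi--Trotter theorem of T\'oth and Zahl \cite{Tot15,Zah15} in the following form: for $L$ lines in $\Pb^2$ and $j\ge2$, the number of points on at least $j$ of the lines is $O(L^2/j^3+L/j)$.

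\begin{prop}\label{prop:probability}
  Let $Q$ be a configuration of $N\ge6$ points, and let $(a,b,c,d,e,f)$ be a uniformly random sequence of distinct points of $Q$.
  Then $ab|cd|ef$ is concurrent with probability $O(N^{-2}\log N)$, where the implied constant is absolute.
\end{prop}
\begin{proof}
  Let $t_j$ be the number of crossings of $Q$ that lie on at least $j$ lines of $\Lc(Q)$.
  The lines through a crossing join disjoint pairs of points, so $t_j=0$ for $j>N/2$.
  For $2\le j\le N/2$, the Szemer\'edi--Trotter theorem with $L=\binom N2$ gives $t_j=O(N^4/j^3)$.
  The number of triples of lines through a common crossing is therefore
  \[
    \sum_{j\ge3}\binom{j-1}{2}t_j=O(N^4\log N).
  \]
  Each triple accounts for $48$ of the $N(N-1)\cdots(N-5)$ sequences.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:many}]
  Suppose that no $P_T$ is obstructed.

  \smallskip\noindent\textbf{Case 1:} $k=3$ and $n\ge7$.

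  By Proposition~\ref{prop:gale} and Lemma~\ref{lem:six}, any six points of $Q_\emptyset$ form an icosahedral or Hessian configuration.
  In either configuration, each point $p$ has at least three partners $e$ such that the line $pe$ contains two Brianchon points.
  In the icosahedral case all five other points qualify, and in the Hessian case the vertices of the opposite triangle do.

  Choose a set $R\subset Q_\emptyset$ of five points and two further points $p,p'$.
  Since $3+3>5$, some $e\in R$ is a partner both of $p$ in $R\cup\{p\}$ and of $p'$ in $R\cup\{p'\}$.
  The four points of $R\setminus\{e\}$ have three crossings, and each of the lines $pe$ and $p'e$ contains two of them.
  So these lines share a point other than $e$.
  Then $p,p',e$ are collinear, a contradiction.

  \smallskip\noindent\textbf{Case 2:} $n-k>2+\frac{15}{2}\binom{k+2}{5}$.

  Fix $T'\subset[n]$ with $\abs{T'}=k+2$.
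  A \emph{pattern} in $T'$ consists of an element $e$ and an unordered pair $ab|cd$ of disjoint pairs in $T'\setminus\{e\}$.
  There are $15\binom{k+2}{5}$ patterns.
  By Proposition~\ref{prop:pinned}, for every $p\notin T'$ there are at least two patterns for which $pe|ab|cd$ is concurrent in $P_{T'\cup\{p\}}$.

  A pattern determines the set $K=T'\setminus\{a,b,c,d,e\}$.
  By Proposition~\ref{prop:gale}, concurrency means that in $Q_K$ the point $p$ lies on the line joining $e$ to $ab\cap cd$.
  Since $Q_K$ has no three collinear points, each pattern serves at most one $p$.
  Hence $2(n-k-2)\le15\binom{k+2}{5}$, a contradiction.

  \smallskip\noindent\textbf{Case 3:} $n-k\ge Ck^{5/2}(\log k)^{1/2}$.

  Put $N=n-k+3$, and choose a uniformly random sequence $(p,i_1,\dots,i_{k+2})$ of distinct elements of $[n]$.
  Let $T$ be its set of entries.
  Fix a pattern on the positions $1,\dots,k+2$, let $e,a,b,c,d$ be the entries in those positions, and condition on the set $K=T\setminus\{p,e,a,b,c,d\}$.
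  Then $(p,e,a,b,c,d)$ is a uniformly random sequence of distinct points of $Q_K$.
  By Propositions~\ref{prop:gale} and~\ref{prop:probability}, the syntheme $pe|ab|cd$ is concurrent in $P_T$ with probability $O(N^{-2}\log N)$.

  Summing over all patterns, the probability that some line of $\Lc(P_T)$ through $p$ contains a Brianchon point is $O(k^5N^{-2}\log N)$.
  This is less than one if $C$ is sufficiently large.
  So for some $T$ and $p\in T$ no such line exists, which contradicts Proposition~\ref{prop:pinned}.
\end{proof}

\end{document}
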